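\documentclass[aps,preprintnumbers,amsmath,amssymb]{revtex4}

\begin{document}

\title{{\bf Exponentially enhanced phantom scalar emission in the Kerr black hole spacetime}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive an exact factorization of the absorption probability of a phantom (tachyonic) scalar field of mass $\mu$ in the Kerr spacetime. It holds for every frequency, partial wave and subextremal spin. Using it, we prove that for any fixed nonzero spin the peak super-radiant amplification, the luminosity and the angular momentum flux all grow as $\exp[\nu\mu M+O(\ln\mu M)]$. The exponent $\nu$ is obtained in closed form and tends to $2\sqrt2\,\pi$ near extremality. For a slowly rotating hole the luminosity of a heavy field is asymptotic to $(\mu^2/32\pi^3)[\sinh(2\pi a\mu)/(2\pi a\mu)]^2$. Thus the known $\mu^2$ law for heavy tachyons holds only while $a\mu$ is bounded, and at $a=0$ its coefficient must be multiplied by $6/\pi^2$.
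\end{abstract}

\maketitle

\section{Introduction}

A scalar field with a reversed kinetic term is the simplest model of dark energy with an equation of state below $-1$ \cite{Caldwell}. When such a phantom field has a mass $\mu$, its wave equation is that of a tachyon, with dispersion relation $\omega^2=k^2-\mu^2$. Quanta of arbitrarily low energy can therefore propagate however large $\mu$ is, and even a cold black hole can emit them.

The behavior of this field near black holes has been studied from several sides. Babichev \textit{et al} \cite{Babichev} found that accretion of phantom energy lowers the mass of the hole. Chiou-Lahanas \textit{et al} \cite{2d} found an enhanced flux for a tachyon coupled to the dilaton of a two-dimensional black hole. For the Kerr black hole, Chen and Jing \cite{CJ} worked in the low-energy and low-angular momentum approximation and observed numerically that the absorption probability, the super-radiance and the Hawking luminosity increase with $\mu$. The luminosity at $\mu M=0.1$ is about $1.5$ times that of an ordinary scalar. The strongest result we know for a heavy field is due to Hertzberg, Loeb and Morehouse \cite{HLM}. They treated a Schwarzschild hole as a black body and obtained the luminosity $\mu^2/192\pi$, expected to hold up to a factor of order one. From it they excluded tachyons heavier than $3\times10^9$ GeV. Neither approach covers a heavy field around a rotating hole, where the partial waves with $m\sim\mu M$ are super-radiant.

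Our main tool comes from the stability theory of Kerr. Whiting \cite{Whiting} mapped the massless radial equation to one without super-radiance, and this idea has been extended to real frequencies and to flux estimates \cite{SR,PV,HK}. Behind it lies a permutation symmetry of the confluent Heun equation, conjectured for the Kerr spectrum by Aminov, Grassi and Hatsuda \cite{AGH} and proved by Casals and Teixeira da Costa \cite{CT}. Euler transformations between equations of the Heun class, and their action on monodromy data, are also known \cite{Kazakov}. Massless greybody factors have been expressed through instanton series \cite{Bonelli}.

In this paper we use the permutation symmetry to write the phantom absorption probability as an elementary factor times an ordinary transmission probability, Eq.~(\ref{exact}). We then estimate the latter uniformly in all mode numbers. This gives our main result, Eq.~(\ref{main}): the emission from a rotating hole is exponentially large in $\mu M$, with an exactly determined exponent. It also gives the crossover from the $\mu^2$ law to the exponential one, Eq.~(\ref{slow}).

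\section{Emission of a heavy phantom scalar in the Kerr black hole spacetime}

We use Planck units and the signature $(+---)$. The phantom field obeys
\begin{equation}
\frac{1}{\sqrt{-g}}\partial_\alpha(\sqrt{-g}\,g^{\alpha\beta}\partial_\beta\psi)-\mu^2\psi=0 .
\end{equation}
For a Kerr hole of mass $M$ and spin $0\le a<M$ we write
\begin{equation}
\Delta=r^2-2Mr+a^2,\quad b=\sqrt{M^2-a^2},\quad r_+=M+b,\quad
\Omega_H=\frac{a}{2Mr_+},\quad T_H=\frac{b}{4\pi Mr_+}.
\end{equation}
Put $\psi=e^{-i\omega t+im\phi}R(r)S(\theta)$ with $\omega>0$, and let $k=\sqrt{\omega^2+\mu^2}$. The separated equations are \cite{CJ}
\begin{eqnarray}
&&\frac{1}{\sin\theta}\frac{d}{d\theta}\Big(\sin\theta\frac{dS}{d\theta}\Big)
+\Big[a^2k^2\cos^2\theta-\frac{m^2}{\sin^2\theta}+\lambda\Big]S=0,\label{ang}\\
&&\frac{d}{dr}\Big(\Delta\frac{dR}{dr}\Big)
+\Big\{\frac{[(r^2+a^2)\omega-am]^2}{\Delta}+\mu^2r^2-\lambda-a^2\omega^2+2am\omega\Big\}R=0.\label{rad}
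\end{eqnarray}
By the min-max principle, the eigenvalue with label $l\ge|m|$ satisfies
\begin{equation}
l(l+1)-a^2k^2\le\lambda\le l(l+1).\label{lam}
\end{equation}
Let $A_{in}$ and $A_{out}$ be the amplitudes at infinity of the solution that is ingoing at the horizon. The absorption probability is $|\mathcal A_{lm}|^2=1-|A_{out}/A_{in}|^2$. Despite this customary notation, it is negative for super-radiant modes. The luminosity and the angular momentum flux are \cite{Hawking}
\begin{equation}
L=\sum_{l,m}\int_0^\infty\frac{d\omega}{2\pi}\,\omega N_{lm},\qquad
\dot J=\sum_{l,m}\int_0^\infty\frac{d\omega}{2\pi}\,mN_{lm},\qquad
N_{lm}=\frac{|\mathcal A_{lm}|^2}{e^{(\omega-m\Omega_H)/T_H}-1}.\label{flux}
\end{equation}
As in Refs.~\cite{CJ,HLM}, the field is free, the background is fixed, the emitted energy is counted as positive, and only real frequencies are included. The modes with $k<\mu$, which grow already in flat space, are left out. All our statements about emission concern the quantities (\ref{flux}). Reference~\cite{CJ} inserts an additional weight $\omega/k$ in the integrals, and we will see that this does not affect the main result.

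\medskip
We begin with the absorption probability. Set $x=(r-M)/b$ and $u=x^2-1$, and let a prime denote $d/dx$. Equation (\ref{rad}) becomes
\begin{equation}
(uR')'+\Big[p^2u+2p\gamma x+E+\frac{\alpha^2+\beta^2+2\alpha\beta x}{u}\Big]R=0,\label{heun}
\end{equation}
where
\begin{equation}
p=kb,\quad \alpha=\frac{2M^2\omega-am}{b},\quad \beta=2M\omega,\quad
\gamma=\frac{M(k^2+\omega^2)}{k},\quad E=8M^2\omega^2+2M^2\mu^2-a^2k^2-\lambda .
\end{equation}
Note that
\begin{equation}
2\pi(\alpha+\beta)=\frac{2\pi}{b}(2Mr_+\omega-am)=\frac{\omega-m\Omega_H}{T_H},\qquad
\beta+\gamma=\frac{M(k+\omega)^2}{k}>0.\label{sums}
\end{equation}
We call Eq.~(\ref{heun}) with $\alpha$ and $\gamma$ interchanged the dual equation, and denote its absorption probability by $\mathcal T_{lm}$. We claim that \textit{for all $\omega>0$, $l$ and $m$,}
\begin{equation}
|\mathcal A_{lm}|^2=\frac{1-e^{-(\omega-m\Omega_H)/T_H}}{1-e^{-2\pi M(k+\omega)^2/k}}\,\mathcal T_{lm},\qquad
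N_{lm}=\frac{e^{-(\omega-m\Omega_H)/T_H}}{1-e^{-2\pi M(k+\omega)^2/k}}\,\mathcal T_{lm},\qquad
0<\mathcal T_{lm}\le1.\label{exact}
\end{equation}

To prove this, write $R=e^{-ipx}(x-1)^{-i(\alpha+\beta)/2}(x+1)^{-i(\alpha-\beta)/2}f$. The prefactor has modulus one for $x>1$, and Eq.~(\ref{heun}) turns into
\begin{equation}
H_{\alpha\gamma}f\equiv uf''+2[(1-i\alpha)x-i\beta-ipu]f'
+[2p(\gamma-\alpha-i)x+E-2p\beta-\alpha^2-i\alpha]f=0.
\end{equation}
By the standard theory of singular points \cite{Olver}, there is an outgoing solution $R_{up}$, analytic off $(-\infty,1]$, for which
\begin{equation}
f=x^{-1+i(\alpha+\gamma)}e^{2ipx}[1+O(1/x)],\qquad x\to\infty,\quad 0\le\arg x\le\pi/2.\label{inf}
\end{equation}
This expansion may be differentiated. At $x=1$ the exponents of $f$ are $0$ and $\xi=i(\alpha+\beta)$. Hence, with $w=x-1\to0$ in the first quadrant, there is a constant $Z$ such that
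\begin{equation}
f'=Zw^{\xi-1}+O(|\ln|w||),\qquad f''=(\xi-1)Zw^{\xi-2}+O(1/|w|).\label{hor}
\end{equation}
This includes the logarithmic case $\xi=0$.

The ingoing solution $R_{in}=A_{in}\overline{R}_{up}+A_{out}R_{up}$ is the one whose $f$ is analytic and equal to $1$ at $x=1$. The current $u\,\mathrm{Im}(\overline R_{in}R_{in}')$ and the Wronskian $u(R_{in}R_{up}'-R_{in}'R_{up})$ are constant. Evaluating them at both ends gives $p(|A_{in}|^2-|A_{out}|^2)=\alpha+\beta$ and $p|A_{in}|=|Z|$. The same holds for the dual equation, whose quantities we mark with a tilde. Thus
\begin{equation}
|\mathcal A_{lm}|^2=\frac{p(\alpha+\beta)}{|Z|^2},\qquad
\mathcal T_{lm}=\frac{p(\beta+\gamma)}{|\tilde Z|^2}.\label{AZ}
\end{equation}
Since $\beta+\gamma>0$, the dual current relation shows that $\tilde Z\ne0$ and $0<\mathcal T_{lm}\le1$.

We relate $Z$ to $\tilde Z$ by the Euler transformation
\begin{equation}
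(I^\sigma g)(x)=\frac{1}{\Gamma(\sigma)}\int_0^\infty s^{\sigma-1}g(x+is)\,ds,\qquad x>1 .
\end{equation}
By Eq.~(\ref{inf}), it converges for $\mathrm{Re}\,\sigma>0$ on $f$, its derivatives and their polynomial multiples. It extends to all $\sigma$ through $I^\sigma g=-iI^{\sigma+1}g'$. It commutes with $d/dx$ and satisfies $I^\sigma(xg)=xI^\sigma g+i\sigma I^{\sigma+1}g$. With $F=I^\sigma f$ and $F_1=I^{\sigma+1}f$, these rules give
\begin{eqnarray}
&&I^\sigma(uf'')=uF''-2\sigma xF'+\sigma(\sigma+1)F,\qquad I^\sigma(xf')=xF'-\sigma F,\nonumber\\
&&I^\sigma(uf')=uF'-2\sigma xF-i\sigma(\sigma+1)F_1,\qquad I^\sigma(xf)=xF+i\sigma F_1 .
\end{eqnarray}
The coefficient of $F_1$ in $I^\sigma H_{\alpha\gamma}f$ is $2p\sigma[i(\gamma-\alpha)-\sigma]$. We remove it by choosing $\sigma=i(\gamma-\alpha)$, and the remaining terms then add up to $H_{\gamma\alpha}F$. So $F$ solves the dual equation. By dominated convergence $F/f\to(2p)^{-\sigma}$ as $x\to+\infty$. Since (\ref{inf}) is symmetric in $\alpha$ and $\gamma$, $F$ is the normalized outgoing dual solution up to a phase.

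For $w\to0^+$ we insert (\ref{hor}) into $F'=-iI^{\sigma+1}f''$. Rotating $s\to-is$ produces a Beta integral:
\begin{eqnarray}
F'&=&\frac{-i(\xi-1)Z}{\Gamma(\sigma+1)}\int_0^\infty s^\sigma(w+is)^{\xi-2}ds+O(|\ln w|)\nonumber\\
&=&e^{-i\pi\sigma/2}\,\frac{\Gamma(1-\xi-\sigma)}{\Gamma(1-\xi)}\,Z\,w^{\xi+\sigma-1}+O(|\ln w|).
\end{eqnarray}
Here $\xi+\sigma=i(\beta+\gamma)$. In particular $Z\neq0$. Using $|\Gamma(1-is)|^2=\pi s/\sinh\pi s$ we obtain
\begin{equation}
|\tilde Z|^2=e^{\pi(\gamma-\alpha)}\,\frac{\beta+\gamma}{\sinh\pi(\beta+\gamma)}\,
\frac{\sinh\pi(\alpha+\beta)}{\alpha+\beta}\,|Z|^2 .
\end{equation}
Together with (\ref{sums}) and (\ref{AZ}), this proves Eq.~(\ref{exact}). The amplification is therefore finite at every positive frequency. It can, however, be of order $e^{(m\Omega_H-\omega)/T_H}$ if the dual problem is transparent.

\medskip
We next estimate $\mathcal T_{lm}$. Put $v=\omega/k$ and $j=m/k$. On inserting the parameters, the dual equation takes the form
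\begin{equation}
u(u\tilde R')'+k^2P\tilde R=0,\qquad P=M^2(x+v)^4-uG,\qquad G=a^2x^2+2ajx+\lambda/k^2 .\label{dual}
\end{equation}
With $y=x+2\ln(x-1)$ and $\chi=(x+1)\tilde R$, it reads
\begin{equation}
\chi_{yy}+W\chi=0,\qquad W=\frac{k^2P-2(x-1)}{(x+1)^4},\qquad -\infty<y<\infty .
\end{equation}
The function $W$ is a polynomial of degree at most four in $z=1/(x+1)\in(0,\frac12)$. It tends to $k^2b^2$ at infinity and to $k^2M^2(1+v)^4/16$ at the horizon. For $m\ge0$, Eq.~(\ref{lam}) gives $G\ge0$ and hence $W\le k^2M^2$.

In the derivations below we set $M=1$ and assume $\mu b\ge1$. The denominator in (\ref{exact}) then lies between $1/2$ and $1$. The letters $c$ and $C$ denote positive constants independent of $\mu,\omega,l,m$.

We use a form of the estimate behind the greybody bounds of Boonserm and Visser \cite{BV}. Let $\chi$ be the outgoing solution with $\mathrm{Im}(\bar\chi\chi_y)=1$. Let $h(y)>0$ be continuous and piecewise smooth, with $h^2-W\to0$ at both ends. Define $\rho\ge0$ by $2\cosh\rho=h|\chi|^2+|\chi_y|^2/h$. The quantities $X=\frac12(h|\chi|^2-|\chi_y|^2/h)$ and $Y=\mathrm{Re}(\bar\chi\chi_y)$ obey $X^2+Y^2=\sinh^2\rho$ and $(\cosh\rho)_y=[h_yX+(h^2-W)Y]/h$. Combining this with the plane wave asymptotics of $\chi$, we find
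\begin{equation}
|\rho_y|\le\frac{|h_y|+|h^2-W|}{h},\qquad \rho(+\infty)=0,\qquad
e^{-\rho_H}\le\mathcal T_{lm}=\frac{1}{\cosh^2(\rho_H/2)}\le4e^{-\rho_H},\label{rho}
\end{equation}
where $\rho_H=\rho(-\infty)$. We draw three consequences.

First, suppose that $W>0$ everywhere and take $h=\sqrt W$. Since $W$ has at most four monotone pieces, $\rho_H\le2\ln(\sup W/\inf W)$, and so
\begin{equation}
\mathcal T_{lm}\ge(\inf W/\sup W)^2.\label{T1}
\end{equation}

Second, suppose that $W\ge ck^2$ and that the coefficients of $W$ as a polynomial in $z$ are $O(k^2)$. Pass to the Liouville variables $\int\sqrt W\,dy$ and $W^{1/4}\chi$, and apply (\ref{rho}) there with $h=1$. This gives $\rho_H\le\int W^{-1/4}|(W^{-1/4})_{yy}|\,dy$. Since $\partial_y=-z^2(1-2z)\partial_z$, the integral is $O(1/k)$, and
\begin{equation}
\mathcal T_{lm}=1-O(k^{-2}).\label{T2}
\end{equation}

Third, every mode satisfies the tunneling bound
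\begin{equation}
\mathcal T_{lm}\le C(k+l)^{36}e^{-2kB},\qquad B=\int_1^\infty\sqrt{\max(-P,0)}\;\frac{dx}{u}.\label{T3}
\end{equation}
To see this, we first exclude a double barrier. The quartic $Q=(x+1)^4W$ has leading coefficient $k^2b^2\ge1$, is positive at $x=1$, and obeys $Q(-1)-Q(1)\le4$. Four roots in $x>1$ would give $Q(-1)-Q(1)>16$. Hence $W$ is negative on at most one interval $(y_1,y_2)$. If there is none, then $B=0$ and (\ref{T3}) is trivial.

Otherwise let $n=k+l$, $\delta=b^2/(32n^4)$ and $h=\sqrt{\max(|W|,\delta)}$. We have $|W|+|dW/dz|\le Cn^2$, and both end values of $W$ are at least $b^2/16$. So the set $|W|<\delta$ stays a distance $c/n^2$ from $z=0$ and $z=\frac12$, and its length in $y$ is at most $Cn^2$. Since $|W|$ has at most six monotone pieces,
\begin{equation}
\mathcal E\equiv\int_{-\infty}^{\infty}\frac{|h_y|+\big|h^2-|W|\big|}{h}\,dy
\le3\ln\frac{Cn^2}{\delta}+Cn^2\sqrt\delta\le18\ln n+C .
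\end{equation}
Split $\mathcal E=\mathcal E_1+\mathcal E_2$ into the parts from inside and outside the barrier. Equation (\ref{rho}) gives $\rho(y_1)+\rho(y_2)\le\rho_H+\mathcal E_2$.

The real solution $\varphi(y)=\mathrm{Im}[\bar\chi(y)\chi_y(y_2)]$ has $\varphi=1$ and $\varphi_y=0$ at $y_2$. Hence $\varphi>0$ and $\varphi_y\le0$ in the barrier. There $g=h\varphi-\varphi_y$ satisfies $\varphi\le g/h$ and $-g_y=hg+(|W|-h^2-h_y)\varphi$. Integrating, and using $\int_{y_1}^{y_2}h\,dy\ge kB$, we get $g(y_1)\ge\sqrt\delta\,e^{kB-\mathcal E_1}$. On the other hand, $h=\sqrt\delta$ at both turning points, so the definition of $\varphi$ gives $g(y_1)^2\le8\delta\cosh\rho(y_1)\cosh\rho(y_2)$. Therefore $\rho_H\ge2kB-2\mathcal E-\ln8$, which proves (\ref{T3}).

This bound disposes of the high partial waves. Let $\ell=l/k\ge16$ and $2\le x\le\ell/8$. Then $G\ge(\ell-ax)^2-a^2\ge\ell^2/2$ by (\ref{lam}), while $(x+v)^4/u\le27x^2/4\le\ell^2/4$. The integrand of $B$ is thus at least $\ell/2x$, and $2kB\ge l\ln(l/16k)$. For any fixed $C_1\ge16e^{1+2\pi a/b}$, Eqs.~(\ref{exact}) and (\ref{T3}) yield
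\begin{equation}
\sum_{l\ge C_1k}\ \sum_{|m|\le l}(1+|m|)N_{lm}\le Ce^{-\omega/T_H}.\label{tail}
\end{equation}
The constants in (\ref{T3}) and (\ref{tail}) can be chosen uniformly for $a$ bounded away from $M$.

\medskip
We now turn to the super-radiance at a fixed spin $0<a<M$. For $j\ge0$, minimizing the potential in (\ref{ang}) over $\theta$ gives
\begin{equation}
\lambda\ge k^2\lambda_0(j),\qquad
\lambda_0(j)=\begin{cases}j^2,& j\ge a,\\ 2aj-a^2,& 0\le j\le a.\end{cases}
\end{equation}
Let $G_0$, $P_0(x;v,j)$ and $B_0(v,j)$ be $G$, $P$ and $B$ with $\lambda$ replaced by $k^2\lambda_0$. Then $B\ge B_0$, and
\begin{equation}
uG_0=\begin{cases}(x-1)(x+1)(ax+j)^2,& j\ge a,\\ a(x-1)(x+1)^2[a(x-1)+2j],& 0\le j\le a,\end{cases}
\qquad \frac{\partial G_0}{\partial j}=2a(x+\eta),\label{G0}
\end{equation}
where $\eta=\max(j/a,1)$. For $0\le v\le1$, define the threshold at which a barrier appears:
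\begin{equation}
j_c(v)=\inf\{j\ge0:\ P_0(x;v,j)\le0\ \hbox{for some}\ x>1\},\qquad j_*=j_c(0).
\end{equation}
For $j\le b$ we have $G_0\le(ax+j)^2\le M^2(x^2+1)$, so $P_0>0$. Hence $j_c\ge b$. The exponent that governs the emission will be
\begin{equation}
\nu=\frac{2\pi aj_*}{Mb}\ \ge\ \frac{2\pi a}{M}.\label{nu}
\end{equation}
We need two properties of the barrier.

The first is that, beyond the threshold, tunneling costs at least as much as the factor $e^{m\Omega_H/T_H}=e^{2\pi am/b}$ gains:
\begin{equation}
B_0(v,j)\ge\frac{\pi a}{b}\,[j-j_c(v)]\qquad\hbox{for}\quad j\ge j_c(v).\label{cost}
\end{equation}
Let $j>j_c$, and let $(x_1,x_2)$ be a maximal interval on which $P_0<0$. Put $D=P_0/(x+\eta)^2$. By (\ref{G0}), $uG_0/(x+\eta)^2$ is a quadratic with leading coefficient $a^2$. With $q=(\eta-v)/(x+\eta)\in[0,1)$ we therefore have
\begin{equation}
D''=M^2(2-8q^3+6q^4)-2a^2\le2b^2 .
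\end{equation}
Since $D$ vanishes at $x_1$ and $x_2$, it follows that $-D\le b^2(x-x_1)(x_2-x)$ between them. Consequently
\begin{equation}
\int_{P_0<0}\frac{\partial\sqrt{-P_0}}{\partial j}\,\frac{dx}{u}\ \ge\ \int_{x_1}^{x_2}\frac{a\,dx}{\sqrt{-D}}
\ \ge\ \frac ab\int_{x_1}^{x_2}\frac{dx}{\sqrt{(x-x_1)(x_2-x)}}=\frac{\pi a}{b}.
\end{equation}
Integrating over $j$ and exchanging the two positive integrals gives (\ref{cost}).

The second property is that the threshold is most favorable at low frequency. There is an $\epsilon>0$ such that, with $M=1$,
\begin{equation}
\frac{2\pi}{b}\,[aj_c(v)-2r_+v]\le\nu(1-v)-\epsilon v,\qquad 0\le v\le1.\label{convex}
\end{equation}
On each side of $j=a$, Eq.~(\ref{G0}) shows that $(uG_0)^{1/4}$ is a geometric mean of four positive affine functions of $(x,j)$, so it is concave. It is continuously differentiable across $j=a$, and hence concave on the whole region $x>1$, $j\ge0$. The condition $P_0\le0$ reads $x+v\le(uG_0)^{1/4}$, and so defines a convex set of points $(x,v,j)$. Thus $j_c$ is convex, and $j_c(v)\le(1-v)j_*+vj_c(1)$.

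It remains to check that $j_c(1)<2r_+/a$. For $v=1$ and $j\ge a$, the condition $P_0\le0$ reads $j\ge(x+1)^2/\sqrt u-ax$. At $x=1/b$ the right side equals $2r_+/a$, which exceeds $a$, and its slope is $-b^2r_+^2/a^3<0$. So it takes smaller values nearby. This proves (\ref{convex}) with $\epsilon=2\pi[2r_+-aj_c(1)]/b$.

We now combine (\ref{exact}), (\ref{T3}) and (\ref{convex}), using (\ref{cost}) when $j\ge j_c$ and $B\ge0$ otherwise. Since $k(1-v)=k-\omega\le\mu$, every mode obeys
\begin{equation}
N_{lm}\le C(k+l)^{36}\,e^{\nu\mu-\epsilon\omega}.\label{upper}
\end{equation}

This exponent is attained. Take $\frac12\le\omega\le1$, $\mu$ large, and $l=m=\lfloor j_*\mu\rfloor-m_0$, where the integer $m_0>0$ will be fixed below. In the Rayleigh quotient of (\ref{ang}), use a smooth bump of width $k^{-1/2}$ centered at a minimum of $j^2/\sin^2\theta-a^2\cos^2\theta$. This minimum stays away from the poles because $j\to j_*>0$. The kinetic term and the excess potential are both $O(k)$, so $\lambda\le k^2\lambda_0(j)+C_2k$, with $C_2$ independent of $m_0$ once $\mu$ is large.

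We also have $j\le j_*-m_0/k$, $\partial G_0/\partial j\ge4a$ and $2(x-1)\le u$. Choosing $4am_0\ge C_2+2$, we get
\begin{equation}
(x+1)^4W\ge k^2P_0(x;0,j_*)+u\,[k(4am_0-C_2)-1]\ge k\,[P_0(x;0,j_*)+u],
\end{equation}
where we used $P_0(x;0,j_*)\ge0$. The function $[P_0(x;0,j_*)+u]/(x+1)^4$ is continuous and positive on $0\le z\le\frac12$. Hence $ck\le W\le k^2$, and Eqs.~(\ref{T1}) and (\ref{exact}) give for these modes
\begin{equation}
N_{mm}\ge c\,\mu^{-2}e^{\nu\mu}.\label{lower}
\end{equation}

\medskip
The luminosity follows by summation. We use (\ref{upper}) for the $O(k^2)$ partial waves with $l<C_1k$, and (\ref{tail}) for the others. All $N_{lm}$ are positive, so (\ref{lower}) gives a lower bound. For large $\mu$ we obtain
\begin{equation}
c\,\mu^{-2}e^{\nu\mu}\le L\le C\mu^{38}e^{\nu\mu}.
\end{equation}
The same argument applies to $\dot J$. Its negative terms have $m<0$ and $N_{lm}\le2e^{-\omega/T_H}$, so by (\ref{tail}) they add up to $O(\mu^3)$. It also applies to the amplification of a super-radiant mode, which is $-|\mathcal A_{lm}|^2=N_{lm}[1-e^{(\omega-m\Omega_H)/T_H}]$. Restoring $M$, we have proved the main result. \textit{For every fixed $0<a/M<1$, as $\mu M\to\infty$,}
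\begin{equation}
M^2L,\qquad M\dot J,\qquad \sup_{\omega,l,m}\Big|\frac{A_{out}}{A_{in}}\Big|^2
\qquad\hbox{\textit{are each equal to}}\qquad \exp\big[\nu\,\mu M+O(\ln\mu M)\big].\label{main}
\end{equation}
The weight $\omega/k$ of Ref.~\cite{CJ} is at most $1$, and it is at least $c/\mu$ on the modes used in (\ref{lower}). It therefore leaves (\ref{main}) unchanged.

The exponent can be made explicit. The function $(uG_0)^{1/4}-\sqrt M\,x$ is concave in $x$ and strictly increasing in $j$. So $j_*$ is the unique value of $j$ for which $P_0(x;0,j)$ has a double zero $x=s>1$. Solving $P_0=P_0'=0$ on the two branches of (\ref{G0}) gives
\begin{eqnarray}
&&\frac aM=\frac{s(s^2-2)}{(s^2-1)^{3/2}},\qquad j_*=\frac{Ms^2}{(s^2-1)^{3/2}}\qquad(\sqrt2<s\le2),\nonumber\\
&&\frac{a^2}{M^2}=\frac{s^3(s^2+s-4)}{(s+1)^3(s-1)^2},\qquad j_*=\frac{2a(s-1)}{s^2+s-4}\qquad(s\ge2).\label{param}
\end{eqnarray}
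These formulas cover all spins $0<a<M$ and determine $\nu$ through (\ref{nu}). For small spin, $j_*\to2M$ and $\nu\simeq4\pi a/M$. The two branches meet at $a/M=4/\sqrt{27}\simeq0.77$, where $\nu=32\pi/\sqrt{297}\simeq5.83$. Above this spin $j_*<a$, and the minimum of the angular potential moves off the equatorial plane. As $a\to M$ we have $b\simeq\sqrt2M/s$ and $j_*\simeq2M/s$, so $\nu\to2\sqrt2\,\pi$. The exponent thus stays positive although $T_H\to0$.

\medskip
Let us next connect (\ref{main}) with the Schwarzschild case. We claim that \textit{when $\mu M\to\infty$ with $a\mu$ bounded,}
\begin{equation}
L=\frac{\mu^2}{32\pi^3}\left[\frac{\sinh(2\pi a\mu)}{2\pi a\mu}\right]^2[1+o(1)].\label{slow}
\end{equation}
Set $M=1$ again and fix $\omega$. Then $v\to0$, $a\to0$ and $\lambda=l(l+1)+O(1)$. Uniformly for $\ell=l/k\le C_1$ and $x>1$,
\begin{equation}
\frac{W}{k^2}=\frac{P}{(x+1)^4}+o(1)=\frac{x^4-\ell^2u}{(x+1)^4}+o(1).
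\end{equation}
Note that $u\le x^4/4$, with equality at $x=\sqrt2$. Fix a small $\varepsilon>0$. For $\ell\le2-\varepsilon$, Eq.~(\ref{T2}) gives $\mathcal T_{lm}\to1$ uniformly. For $2+\varepsilon\le\ell\le C_1$, $B$ is bounded below by a positive constant, and (\ref{T3}) makes $\mathcal T_{lm}$ exponentially small. The window $|\ell-2|<\varepsilon$ contributes $O(\varepsilon\mu^2)$ to $\sum N_{lm}$, and the higher partial waves are controlled by (\ref{tail}). Letting $\varepsilon\to0$, we find from (\ref{exact}) that
\begin{equation}
\sum_{l,m}N_{lm}=e^{-\omega/T_H}\int_0^{2\mu}dl\int_{-l}^{l}dm\,e^{2\pi am}+o(\mu^2)
=4\mu^2e^{-\omega/T_H}\left[\frac{\sinh(2\pi a\mu)}{2\pi a\mu}\right]^2+o(\mu^2).
\end{equation}
For $l\le C_1k$ we have $am\le C_1(a\mu+a\omega)$. So for large $\mu$ the sum is at most $C\mu^2(1+\omega^2)e^{-\omega/2T_H}$ at every frequency. We may then integrate by dominated convergence, and $T_H\to1/8\pi$ gives (\ref{slow}).

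At $a=0$ the luminosity is asymptotic to $\mu^2/32\pi^3$, which is $6/\pi^2$ times the black-body value of Ref.~\cite{HLM}. Equation (\ref{exact}) shows the reason. The absorption probability of the open partial waves tends to $1-e^{-\omega/T_H}$ rather than to $1$, so the Planck factor is replaced by a Boltzmann factor.

\medskip
Finally, we give a weaker bound that contains no unspecified constants. Suppose $\mu b\ge\sqrt2$ and take $l=m=\lfloor\mu b/\sqrt2\rfloor-1$. By (\ref{lam}), $2(x-1)\le u$ and the Cauchy-Schwarz inequality,
\begin{equation}
(x+1)^4W\ge k^2M^2x^4-u(akx+m+1)^2\ge[k^2b^2-(m+1)^2]\,x^4\ge\tfrac12k^2b^2x^4
\end{equation}
for every $\omega$. Hence $k^2b^2/32\le W\le k^2M^2$. Keeping this one partial wave and using (\ref{T1}), we obtain
\begin{equation}
L\ge\frac{T_H^2}{2\pi}\,\frac{b^4}{1024M^4}\,
\exp\left[\frac{2\pi a}{b}\left(\Big\lfloor\frac{\mu b}{\sqrt2}\Big\rfloor-1\right)\right].\label{explicit}
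\end{equation}
As an example, take $M=10M_\odot$, $a=0.6M$ and $\mu=10^{-9}$ eV. Then $\mu M\simeq75$ and $m=41$, so $M^2L>10^{76}$. Since $M^2\simeq8\times10^{77}$ in Planck units and $M\simeq5\times10^{-5}$ s, the time scale $M/L$ is well below one second. The bound (\ref{explicit}) does not decrease with $\mu$. A hole could not remain in this state, whereas long-lived stellar black holes with substantial spin are observed \cite{Reynolds}. If the flux formula (\ref{flux}) describes a physical field, this points to $\mu\lesssim10^{-9}$ eV, about $27$ orders of magnitude below the limit of Ref.~\cite{HLM}. This last step is an order-of-magnitude inference, since we have not followed the back-reaction.

\section{Summary}

We have expressed the absorption probability of a phantom scalar in the Kerr spacetime through the transmission probability of a dual problem without super-radiance. The formula needs no restriction on the energy or the angular momentum. It shows that the modest enhancement found in Ref.~\cite{CJ} becomes exponential for a heavy field. At any fixed nonzero subextremal spin, the peak amplification, the luminosity and the angular momentum flux grow as $e^{\nu\mu M}$ up to powers of $\mu M$, with $\nu$ given by Eqs.~(\ref{nu}) and (\ref{param}). The $\mu^2$ law of Ref.~\cite{HLM} belongs to the regime of bounded $a\mu$, where Eq.~(\ref{slow}) gives its exact coefficient. We have not determined the prefactor of the exponential, and we have not treated complex frequencies or the exactly extremal hole. These questions, and the coupled evolution of the mass and spin, remain for future work.

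\begin{thebibliography}{99}

\bibitem{Caldwell} R. R. Caldwell, Phys. Lett. B {\bf 545}, 23 (2002).

\bibitem{Babichev} E. Babichev, V. Dokuchaev and Yu. Eroshenko, Phys. Rev. Lett. {\bf 93}, 021102 (2004).

\bibitem{2d} C. Chiou-Lahanas, G. A. Diamandis, B. C. Georgalas, X. N. Maintas and E. Papantonopoulos, arXiv:hep-th/9506059.

\bibitem{CJ} S. Chen and J. Jing, \textit{Phantom scalar emission in the Kerr black hole spacetime}, arXiv:0809.3164.

\bibitem{HLM} M. P. Hertzberg, A. Loeb and A. Morehouse, \textit{Black holes rule out heavy tachyons}, arXiv:2501.11606.

\bibitem{Whiting} B. F. Whiting, J. Math. Phys. {\bf 30}, 1301 (1989).

\bibitem{SR} Y. Shlapentokh-Rothman, Ann. Henri Poincar\'e {\bf 16}, 289 (2015), arXiv:1302.6902.

\bibitem{PV} O. Petersen and A. Vasy, arXiv:2608.26034.

\bibitem{HK} L. He and S. Klainerman, arXiv:2609.06344.

\bibitem{AGH} G. Aminov, A. Grassi and Y. Hatsuda, Ann. Henri Poincar\'e {\bf 23}, 1951 (2022); Y. Hatsuda, Gen. Relativ. Gravit. {\bf 53}, 93 (2021).

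\bibitem{CT} M. Casals and R. Teixeira da Costa, arXiv:2105.13329.

\bibitem{Kazakov} A. Ya. Kazakov, Theor. Math. Phys. {\bf 116}, 991 (1998).

\bibitem{Bonelli} G. Bonelli, C. Iossa, D. Panea Lichtig and A. Tanzini, Phys. Rev. D {\bf 105}, 044047 (2022).

\bibitem{Hawking} S. W. Hawking, Commun. Math. Phys. {\bf 43}, 199 (1975); D. N. Page, Phys. Rev. D {\bf 14}, 3260 (1976).

\bibitem{Olver} F. W. J. Olver, \textit{Asymptotics and Special Functions} (Academic Press, New York, 1974), Chaps. 5--7.

\bibitem{BV} M. Visser, Phys. Rev. A {\bf 59}, 427 (1999); P. Boonserm and M. Visser, Phys. Rev. D {\bf 78}, 101502 (2008).

\bibitem{Reynolds} C. S. Reynolds, Annu. Rev. Astron. Astrophys. {\bf 59}, 117 (2021).

\end{thebibliography}

\end{document}
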